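\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\def\QED{\hfill$\square$\medskip}

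\begin{document}
\title{Optimal interior regularity beyond the Lipschitz threshold for $p,q$-fractional problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local weak solutions of $(-\Delta)^{s_1}_pu+(-\Delta)^{s_2}_qu=f$, where $f$ is locally bounded, $2\le q\le p$, $s_2\le s_1$ and $ps_1>p-1$. Giacomoni, Kumar and Sreenadh showed that they are H\"older continuous with every exponent below one. Assuming that one of the two operators leads, we prove in every dimension that $u\in C^{1,\Theta-1}_\loc$ with the optimal exponent $\Theta=\max\{\frac{ps_1}{p-1},\frac{qs_2}{q-1}\}$, endpoint included, in three ranges of the parameters. In particular, the $C^{sp'}$-conjecture for the fractional $p$-Laplacian holds in $\R^N$ whenever $p\ge p_0(N)$ and $1-p^{-1}<s\le 1-p^{-11/10}$. For each large $p$, this is all but a fraction $p^{-1/10}$ of the open range of $s$. The main step is a Liouville theorem at the critical growth rate.

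\medskip
\noindent\textbf{Key words:} Fractional $(p,q)$-Laplacian, optimal gradient regularity, $C^{sp'}$-conjecture, Liouville theorem.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35R11, 35B65, 35B53, 35J60.
\end{abstract}

\section{Introduction}
The purpose of this paper is to find the exact interior regularity of weak solutions to
\begin{equation*}
(-\Delta)^{s_1}_{p}u+(-\Delta)^{s_2}_{q}u=f\quad\text{in }\Om,\tag{$\mathcal P$}\label{P}
\end{equation*}
where $\Om\subset\R^N$ is open, $N\ge1$, $2\le q\le p<\infty$, $0<s_2\le s_1<1$ and $f\in L^\infty_\loc(\Om)$. Here
\[
(-\Delta)^s_pu(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
\]
and we write $p'=p/(p-1)$.

For the local equation $-\Delta_pu=f\in L^\infty$ with $p>2$, the corresponding question is the $C^{p'}$-conjecture. Ara\'ujo, Teixeira and Urbano \cite{ATU} proved it in the plane. In higher dimensions, Lee and Lee \cite{LL} treated $p$ near $2$, and Ma, Wang and Zhu \cite{MWZ} treated large $p$. A computer-assisted proof for all $p>2$ is given in the recent preprint \cite{Cp}.

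For $(-\Delta)_p^su=f\in L^\infty$ with $p\ge 2$, Brasco, Lindgren and Schikorra \cite{BLS} obtained every H\"older exponent below $\min\{1,sp'\}$. Biswas and Topp \cite{BT} reached this value when $sp'\ne1$, and Xiao \cite{X} found the sharp modulus when $sp'=1$. H\"older continuity of the gradient for $f=0$ is due to Giovagnoli, Jesus and Silvestre \cite{GJS} for $2\le p<2/(1-s)$. It was extended by Zhang \cite{Z} and, to all parameters, by Lee, Ok and Song \cite{LOS}. The closest result to ours is that of Giovagnoli and Jesus \cite{GJ}. For $p\ge2$, $\eta=sp'-1>0$ and bounded $f$, they proved $u\in C^{1,\al}_\loc$ with $\al=\al_0\eta/(1+\al_0+\eta)<\eta/2$, where $\al_0\in(0,1)$ is the unspecified exponent of \cite{GJS}. They also formulated the \emph{$C^{sp'}$-conjecture}, that $\al=\eta$ is allowed, and recorded it as open for $sp'>1$.

As for problem \eqref{P}, the interior theorem of Giacomoni, Kumar and Sreenadh \cite{GKS} gives $u\in C^{0,\theta}_\loc$ for all $\theta<\min\{1,p's_1\}$. Later improvements, up to Lipschitz continuity, are in \cite{BT,BS,GL}, and gradient regularity for nonlocal double phase equations is studied in \cite{FZ}. We know of no result that gives the optimal exponent for \eqref{P} when it exceeds one.

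We consider the range $p's_1>1$, where the exponent of \cite{GKS} is cut off at $1$, and prove that
\[
u\in C^{1,\Theta-1}_\loc(\Om),\qquad\Theta=\max\{p's_1,q's_2\}.
\]
No larger exponent is possible. The result holds in every dimension, provided that one of the two operators leads and that its parameters lie in one of three ranges (Theorem \ref{main}). Two of these ranges come from compactness. The third, that of large exponents, needs a new Liouville theorem (Theorem \ref{liou}). We do not settle the whole conjecture; Remark \ref{open} lists what is left.

The reduction to a Liouville theorem, in Section \ref{sec3}, follows the blow-up method of Simon \cite{Si} and Serra \cite{Se}. For the fractional $p$-Laplacian, the alternative between a linear limit at large slopes and a Liouville theorem at bounded slopes appears in \cite{Z}. At the growth rate $|x|^\Theta$ the tail diverges, so the limit equation holds only up to a constant, in the spirit of \cite{DSV}.

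The Liouville theorem is proved in Section \ref{sec4} by following the dependence of all constants on $p$. For large $p$, the operator essentially sees only those chords of the graph of $u$ whose slope is almost maximal. The critical growth forces a scale at which such chords leave the origin both upwards and downwards, so that $u$ is almost affine. We then show that $\na u(0)$ cannot be small. This last step borrows two ideas: stopping along a ray when its slope first changes, from \cite{GJS}, and combining $|\na u|$ with one directional derivative in a Bernstein function, from Evans and Smart \cite{ES}.

\section{Preliminaries and main results}
\subsection{Notation}
We write $B_r=B_r(0)$, $t_\pm=\max\{\pm t,0\}$, $\hat x=x/|x|$ and $\de v=v(x)-v(y)$. For $m\ge2$, $s\in(0,1)$ and $0<R\le\infty$, we set $J_m(t)=|t|^{m-2}t$ and
\[
\A^R_{m,s}(u,\vp)=\iint_{|x-y|<R}\frac{J_m(\de u)\,\de\vp}{|x-y|^{N+sm}}\,dxdy,\qquad\ga(m,s)=1-m(1-s).
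\]
Thus $m's-1=\ga(m,s)/(m-1)$. When the pair $(m,s)$ is clear, we write $J$, $\ga$ and $k(z)=|z|^{-N-sm}$. We denote by $\mathcal D_0$ the set of $\vp\in C_c^\infty(\R^N)$ with $\int\vp=0$. Let
\[
E(u;x,\rho)=\rho^{-1}\min_{L\text{ affine}}\|u-L\|_{L^\infty(B_\rho(x))},
\]
and let $\xi(u;x,\rho)$ be the gradient of a minimizer. Then
\begin{equation}\label{chain}
|\xi(u;x,\rho)-\xi(u;x',\rho')|\le4E(u;x,\rho)\quad\text{if }B_{\rho'}(x')\subset B_\rho(x),\ \rho'\ge\rho/2.
\end{equation}
As usual, for $0<|\al|<1$ and locally bounded $u$, a locally uniform bound $E(u;x,\rho)\le C\rho^\al$ is equivalent to $u\in C^{1+\al}_\loc$. Here $C^{1+\al}$ means $C^{1,\al}$ if $\al>0$, and $C^{0,1+\al}$ if $\al<0$.

\subsection{Function spaces and known results}
The tail space $L^{m-1}_{sm}(\R^N)$ consists of the functions with $\int|u|^{m-1}(1+|x|)^{-N-sm}dx<\infty$.
\begin{Definition}
A \emph{local weak solution} of \eqref{P} is a function $u\in W^{s_1,p}_\loc(\Om)\cap W^{s_2,q}_\loc(\Om)\cap L^{p-1}_{s_1p}(\R^N)\cap L^{q-1}_{s_2q}(\R^N)$ such that $\A^\infty_{p,s_1}(u,\vp)+\A^\infty_{q,s_2}(u,\vp)=\int f\vp$ for all $\vp\in C_c^\infty(\Om)$.
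\end{Definition}
\begin{Definition}
An \emph{entire solution} for $(m,s)$ is a function $u\in C^{0,\theta}_\loc(\R^N)$, with some $\theta>s$, such that $\lim_{R\to\infty}\A^R_{m,s}(u,\vp)=0$ for all $\vp\in\mathcal D_0$.
\end{Definition}
We use two results from the literature.
\begin{Theorem}[\cite{GKS}]\label{thGKS}
Let $2\le q\le p$ and $0<s_2\le s_1<1$. Local weak solutions of \eqref{P} belong to $C^{0,\theta}_\loc(\Om)$ for every $\theta<\min\{1,p's_1\}$.
\end{Theorem}
\begin{Theorem}[{\cite[Theorem 1.2]{GJ}}]\label{thGJ}
Let $2\le m<\frac3{2(1-s)}$. There is $\al_2=\al_2(N,m,s)>0$ such that every weak solution $U\in W^{s,m}_\loc(B_2)\cap L^\infty(\R^N)$ of $(-\Delta)^s_mU=F\in C^{0,1/2}(B_2)$ in $B_2$ satisfies
\[
\|U\|_{C^{1,\al_2}(B_1)}\le C(N,m,s)\big(\|U\|_{L^\infty(\R^N)}+\|F\|_{C^{0,1/2}(B_2)}^{1/(m-1)}\big).
\]
\end{Theorem}

\subsection{Statements of main results}
\begin{Definition}
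The \emph{leading pair} $(m,s)$ of \eqref{P} is $(p,s_1)$ if $p's_1\ge q's_2$, and it is $(q,s_2)$ if $q(1-s_2)<p(1-s_1)$.
\end{Definition}
When $p's_1>1$, these two cases exclude each other, and in both of them $\Theta=m's\in(1,2)$.

\begin{Theorem}[Optimal interior regularity]\label{main}
Let $2\le q\le p$, $0<s_2\le s_1<1$ and $p's_1>1$, and suppose that \eqref{P} has a leading pair $(m,s)$. There are positive constants $p_0(N)$, $\ga_0(N)$ and $\vep_0(N,s)$ with the following property. If
\begin{itemize}
\item[(i)] $m\ge p_0$ and $s\le1-m^{-11/10}$, or
\item[(ii)] $m\le2+\vep_0$, or
\item[(iii)] $sm\le m-1+\ga_0$,
\end{itemize}
then every local weak solution of \eqref{P} with $f\in L^\infty_\loc(\Om)$ belongs to $C^{1,\Theta-1}_\loc(\Om)$, where $\Theta=\max\{p's_1,q's_2\}$. The exponent $\Theta$ cannot be increased.
\end{Theorem}
The choice $q=p$, $s_2=s_1$ gives:
\begin{Corollary}
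Let $p\ge2$ and $sp'>1$, and let $(m,s)=(p,s)$ satisfy (i), (ii) or (iii). Then local weak solutions of $(-\Delta)^s_pu=f\in L^\infty_\loc$ belong to $C^{1,sp'-1}_\loc$.
\end{Corollary}
Case (i) rests on the following result.
\begin{Theorem}[Liouville theorem]\label{liou}
Let $p\ge p_0(N)$ and $1-p^{-1}<s\le1-p^{-11/10}$. If $u\in C^1(\R^N)$ is an entire solution for $(p,s)$ and $|\na u(x)|\le C(1+|x|)^{sp'-1}$, then $u$ is affine.
\end{Theorem}
\begin{Remark}\label{open}
Theorem \ref{main} leaves open the pairs $(m,s)$ outside (i)--(iii). It also leaves open the problems without a leading pair, that is, those with $p's_1<q's_2$ and $p(1-s_1)\le q(1-s_2)$, where both operators may survive in a blow-up. We have not tried to optimize $p_0$ or the number $11/10$.
\end{Remark}

\section{Reduction to a Liouville theorem}\label{sec3}
\subsection{Entire solutions}
We first write the equation in a ball, with the exterior entering as a source.
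\begin{Lemma}\label{rep}
Let $u$ be an entire solution for $(m,s)$ with $u(0)=0$ and $|u(x)|\le C(1+|x|)^{1+\al}$, where $0\le\al(m-1)<1+\ga$. For each $R>0$ there is a number $T(R)$ such that
\begin{equation}\label{eqball}
\frac12\iint_{B_R\times B_R}J(\de u)\,\de\vp\,k(x-y)\,dxdy+\int\vp\,\Psi_R\,dx=0
\end{equation}
for every Lipschitz $\vp$ with compact support in $B_R$, where
\[
\Psi_R(x)=T(R)+\int_{|y|>R}\big[J(u(x)-u(y))k(x-y)+J(u(y))k(y)\big]dy .
\]
Moreover,
\begin{equation}\label{eqT}
T(R')-T(R)=\int_{B_{R'}\setminus B_R}J(u(y))k(y)\,dy\qquad(R<R').
\end{equation}
\end{Lemma}
\begin{proof}
The bracket is $O(|y|^{\al(m-1)-1-\ga-N})$ at infinity, so it is integrable. Let $\vp\in\mathcal D_0$ be supported in $B_R$, and consider the terms of $\A^{R'}(u,\vp)$ with $x\in B_R$ and $y\notin B_R$. Replacing the condition $|x-y|<R'$ by $|y|<R'$ causes an error $O(R'^{\,\al(m-1)-1-\ga})$. Adding $J(u(y))k(y)\vp(x)$ to the integrand then changes nothing, since $\int\vp=0$. Letting $R'\to\infty$ gives \eqref{eqball} for such $\vp$. A distribution that vanishes on the test functions of mean zero is a constant, and this defines $T(R)$. Lipschitz $\vp$ are reached by mollification. Finally, \eqref{eqball} gives $\Psi_R(x)=\Psi_{R'}(x)+\int_{B_{R'}\setminus B_R}J(u(x)-u(y))k(x-y)dy$ in $B_R$, and $x=0$ yields \eqref{eqT}.
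\end{proof}

We call $(\al',\al)$ an \emph{admissible type} for $(m,s)$ if
\[
s-1<\al'<\al,\qquad0<\al<1,\qquad\al(m-1)<1+\ga .
\]
A \emph{profile} of this type is an entire solution such that, for all $x$ and $\rho$,
\begin{equation}\label{prof}
E(u;0,1)=1,\qquad E(u;x,\rho)\le4\max\{\rho^{\al'},\rho^\al\}.
\end{equation}
Condition \eqref{prof} is preserved if $\al'$ is decreased or $\al$ is increased.

\begin{Lemma}\label{small}
Let $\ga(m,s)\ge0$. There is $\al_1=\al_1(N,m,s)\in(0,1/m)$ such that an entire solution with $E(u;x,\rho)\le C\max\{\rho^{\al'},\rho^{\al_1}\}$ for all $x,\rho$ and some $\al'\in(s-1,\al_1)$ is affine.
\end{Lemma}
\begin{proof}
Take $\al_1<\min\{\al_2,1/m\}$ and assume $u(0)=0$. The entire solutions $u_R=R^{-1-\al_1}u(R\,\cdot)$, $R\ge1$, obey the same bound on $E$. By \eqref{chain}, they satisfy $|u_R|\le C(1+|x|)^{1+\al_1}$ and are bounded in $C^{0,\theta}(B_4)$ for some $\theta>s\ge1/2$. Apply Lemma \ref{rep} to $u_R$ in $B_4$. Testing with a fixed bump function shows that $T(4)$ is bounded uniformly in $R$. Hence $U=u_R\chi_{B_4}$ solves
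\[
(-\Delta)^s_mU=-2\Psi_4+2J(U)\int_{|y|>4}k(\cdot-y)\,dy\quad\text{in }B_2,
\]
with a right hand side that is bounded in $C^{0,1/2}(B_2)$. Theorem \ref{thGJ} gives $[\na u]_{C^{0,\al_2}(B_R)}\le CR^{\al_1-\al_2}$. Let $R\to\infty$.
\end{proof}

\subsection{Compactness}
Suppose that a continuous function $u$ satisfies \eqref{prof} for $|x|,\rho\le2R_*$. Let $\xi=\xi(u;0,1)$ and $\Xi=1+|\xi|$, and let $v$ be $u$ minus its best affine approximation in $B_1$. Fix $b\ge1$ and let $R_*$ be large compared with $b$. Summing \eqref{chain} along dyadic chains of balls, we find that $v$ is bounded in $C^{0,\theta}(B_{b+1})$ for each $\theta<\min\{1,1+\al'\}$, and that
\begin{equation}\label{mixed}
|v(x+z)|\le C|z|^{1+\al},\qquad|v(x+z)-v(z)-v(x)+v(0)|\le C|z|^\al
\end{equation}
for $x\in B_b$ and $1\le|z|\le R_*$. These bounds do not depend on $u$ or $R_*$.

Now let $\vp\in\mathcal D_0$ be supported in $B_b$, and let $(m,s)$ be any pair with $m\ge2$ and $s<1+\al'$. Affine functions $L$ satisfy $\A^R_{m,s}(L,\vp)=0$ for finite $R$. With $z=x-y$, we also have
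\begin{equation}\label{dom}
|J(\xi\cdot z+\de v)-J(\xi\cdot z)|\le C\,\Xi^{m-2}(|z|+|\de v|)^{m-1}.
\end{equation}
Taking $\theta>s$, we obtain the first of the estimates
\begin{equation}\label{tail}
|\A^1_{m,s}(u,\vp)|\le C\,\Xi^{m-2},\qquad|\A^{R'}_{m,s}(u,\vp)-\A^R_{m,s}(u,\vp)|\le C\int_R^{R'}S(\rho)^{m-2}\rho^{\al-2-\ga(m,s)}d\rho .
\end{equation}
Here $1\le R\le R'\le R_*$ and
\[
S(\rho)=\sup_{x\in B_b,\,|z|=\rho}|u(x+z)-u(x)|/\rho\le C\,\Xi\rho^\al .
\]
For the second estimate, write the difference as
\[
2\int\vp(x)\int_{R\le|z|<R'}\big[J(u(x)-u(x+z))-J(u(0)-u(z))\big]k(z)\,dz\,dx
\]
and use \eqref{mixed}. The constants are locally uniform in $(m,s)$.

\begin{Lemma}\label{comp}
Let $(\al',\al)$ be admissible for $(m,s)$, let $(m_j,t_j)\to(m,s)$ with $m_j\ge2$, and let $R_j\to\infty$. Suppose that the continuous functions $u_j$ satisfy \eqref{prof} for $|x|,\rho\le2R_j$, and that
\[
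\Xi_j^{2-m_j}\A^{R_j}_{m_j,t_j}(u_j,\vp)\to0\quad\text{for all }\vp\in\mathcal D_0 .
\]
Then $m>2$, and $(m,s)$ has a profile of type $(\al',\al)$.
\end{Lemma}
\begin{proof}
Along a subsequence, $v_j\to v$ locally uniformly, and $v$ satisfies \eqref{prof} for all $x$ and $\rho$. By \eqref{tail} and admissibility, there is $\vep>0$ such that
\begin{equation}\label{lim}
\limsup_j\ \Xi_j^{2-m_j}|\A^R_{m_j,t_j}(u_j,\vp)|\le CR^{-\vep}\qquad(R\ge1).
\end{equation}
For fixed $R$ we may pass to the limit by \eqref{dom} and dominated convergence. If $m>2$ and $\xi_j\to\xi\in\R^N$ along a subsequence, then $v+\xi\cdot x$ is the required profile.

Otherwise $m=2$, or we may assume that $|\xi_j|\to\infty$ and $\hat\xi_j\to e$. In both cases \eqref{lim} gives
\[
\lim_{R\to\infty}\iint_{|x-y|<R}\de v\,\de\vp\,k_0(x-y)\,dxdy=0\qquad(\vp\in\mathcal D_0),
\]
where $k_0(z)=|e\cdot z|^{m-2}k(z)$, with $k_0=k$ if $m=2$. Let $w$ be a mollification of $v$, fix $h,h'\in\R^N$, and put
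\[
\psi(x)=w(x+h+h')-w(x+h)-w(x+h')+w(x).
\]
The second bound in \eqref{mixed} holds around every base point, so $\psi$ and all its derivatives are bounded. Also $\int(2\psi(x)-\psi(x+z)-\psi(x-z))k_0(z)dz=0$ for every $x$.

Choose $x_i$ with $\psi(x_i)\to\sup\psi$. A subsequence of $\psi(x_i+\cdot)$ converges to a solution that attains its maximum at $0$, and this solution is constant because $k_0>0$ almost everywhere. Thus $\sum_{l=0}^{n-1}\psi(x_i+lh)\to n\sup\psi$ for each $n$. The sum telescopes, and it is at most $Cn^\al$ by \eqref{mixed}. Hence $\psi\le0$, and likewise $\psi\ge0$. So $w$, and therefore $v$, is affine. This contradicts $E(v;0,1)=1$.
\end{proof}

\begin{Corollary}\label{openness}
Let $(\al',\al)$ be admissible for $(m,s)$. If $m=2$, or if $(m,s)$ has no profile of this type, then no pair in some neighborhood of $(m,s)$ in $[2,\infty)\times(0,1)$ has a profile of this type.
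\end{Corollary}
\begin{proof}
By \eqref{tail} with $R'\to\infty$, a sequence of profiles for $(m_j,t_j)\to(m,s)$ would satisfy the hypotheses of Lemma \ref{comp} with $R_j=j$.
\end{proof}

\subsection{Interior regularity}
\begin{Proposition}\label{blow}
Let $p's_1>1$, let $(m,s)$ be the leading pair of \eqref{P}, and let $s_1-1<\al'<\al\le\Theta-1$ with $\al>0$ and $\al'\neq0$. Suppose that $(m,s)$ has no profile of type $(\al',\al)$. Then every local weak solution $u\in C^{1+\al'}_\loc(\Om)$ belongs to $C^{1+\al}_\loc(\Om)$.
\end{Proposition}
\begin{proof}
Let $(\tilde m,\tilde s)$ be the other pair, and let $\ga=\ga(m,s)$ and $\tilde\ga=\ga(\tilde m,\tilde s)$. Fix $B=B_{r_0}(x_0)$ with $r_0\le1$ and $B_{4r_0}(x_0)\Subset\Om$, and let $d(x)=\mathrm{dist}(x,\pa B)$. By Theorem \ref{thGKS}, $u\in C^{0,\theta}(B_{4r_0}(x_0))$ for every $\theta<1$. Since $\ga,\tilde\ga<1$, moving the long interactions to the right hand side gives
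\begin{equation}\label{trunc}
\A^R_{m,s}(u,\vp)+\A^R_{\tilde m,\tilde s}(u,\vp)=\int f_R\,\vp,\qquad\|f_R\|_{L^\infty(B)}\le C/R,
\end{equation}
for $R\le r_0$ and $\vp\in C_c^\infty(B)$. If $\tilde\ga<0$, the second term is given by a bounded function and we include it in $f_R$. If the two pairs coincide, we divide by $2$. In these two cases Step II below is not needed.

\textit{Step I: Rescaling.} For $\eta>0$, the number
\[
Q_\eta=\sup_{x\in B,\ 0<\rho\le d(x)}\frac{d(x)E(u;x,\rho)}{\rho^\al+\eta\rho^{\al'}}
\]
is finite. It suffices to bound it as $\eta\to0$. Suppose that $Q_j=Q_{\eta_j}\to\infty$, and choose $(x_j,r_j)$ at which the quotient is at least $Q_j/2$. Put $d_j=d(x_j)$ and $E_j=E(u;x_j,r_j)$. Then
\begin{equation}\label{Ej}
Q_jr_j^\al/(2d_j)\le E_j\le Cr_j^{\al-1},
\end{equation}
so $R_j=d_j/(4r_j)\to\infty$. The functions $u_j=u(x_j+r_j\,\cdot)/(r_jE_j)$ satisfy \eqref{prof} for $|x|,\rho\le2R_j$. Since $\al(m-1)\le\ga$, \eqref{trunc} and \eqref{Ej} give, for $\vp\in\mathcal D_0$,
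\[
|\A^{R_j}_{m,s}(u_j,\vp)+\lambda_j\A^{R_j}_{\tilde m,\tilde s}(u_j,\vp)|\le\frac{Cr_j^\ga}{d_jE_j^{m-1}}\le\frac C{Q_j},\qquad\lambda_j=r_j^{\ga-\tilde\ga}E_j^{\tilde m-m}.
\]

\textit{Step II: The second operator disappears.} Let $\tilde\ga\ge0$. We claim that
\[
X_j=\Xi_j^{2-m}\lambda_j|\A^{R_j}_{\tilde m,\tilde s}(u_j,\vp)|\to0 .
\]
Note that $\int_1^\infty\rho^{\al(m-1)-2-\tilde\ga}d\rho<\infty$. If $(m,s)=(p,s_1)$, then \eqref{tail} and \eqref{Ej} give
\[
X_j\le C\lambda_j\le CQ_j^{q-p}\,r_j^{(q-1)(p's_1-q's_2)},
\]
which tends to zero because the pairs are distinct. If $(m,s)=(q,s_2)$, then $\tilde m\ge m$ and $\ga>\tilde\ga$. The H\"older continuity of $u$ gives $\Xi_j+S_j(\rho)\le C_\vep r_j^{-\vep}/E_j$ for $1\le\rho\le R_j$ and every $\vep>0$. We use this on $\tilde m-m$ of the powers of $\Xi_j$ and $S_j$ in \eqref{tail}, and get $X_j\le Cr_j^{\ga-\tilde\ga-\vep(\tilde m-m)}\to0$ for small $\vep$.

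Lemma \ref{comp} now produces a profile of type $(\al',\al)$, contrary to the hypothesis.
\end{proof}

\textbf{Proof of Theorem \ref{main}} (assuming Theorem \ref{liou}): Let $\al^*=\Theta-1$ and $\al'=(s_1-1)/2\ge(s-1)/2$. By Theorem \ref{thGKS}, $u\in C^{1+\al'}_\loc(\Om)$.

\textit{Case (i).} Let $\beta=\min\{\al_1,\al^*/2\}$. By Lemma \ref{small} there is no profile of type $(\al',\beta)$, so $u\in C^{1,\beta}_\loc$ by Proposition \ref{blow}. By \eqref{chain}, a profile of type $(\beta,\al^*)$ is $C^1$ and its gradient is bounded by $C(1+|x|)^{\al^*}$. Theorem \ref{liou} excludes it, and Proposition \ref{blow} gives $u\in C^{1,\al^*}_\loc$.

\textit{Case (ii).} We have $s>1/2$ and $\al^*\le2s-1$. Apply Corollary \ref{openness} at $(2,s)$ with the type $(\frac{s-1}2,2s-1)$. For $m$ close to $2$ there is then no profile of type $(\al',\al^*)$, and Proposition \ref{blow} applies.

\textit{Case (iii).} If $m\ge p_0$ and $\ga_0\le1-p_0^{-1/10}$, we are in case (i). For $m_*\in[2,p_0]$ let $s_*=1-1/m_*$, so that $\ga(m_*,s_*)=0$. By Lemma \ref{small} and Corollary \ref{openness}, pairs $(m,s)$ near $(m_*,s_*)$ have no profile of type $(\frac34(s_*-1),\al_1(N,m_*,s_*))$. In a smaller neighborhood, $(s-1)/2\ge\frac34(s_*-1)$ and $m's-1\le\al_1(N,m_*,s_*)$, so there is no profile of type $(\al',\al^*)$. The compactness of $[2,p_0]$ provides $\ga_0$, and Proposition \ref{blow} applies.

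\textit{Optimality.} We use the power function, as in \cite{BLS,GJ}. Let $\Theta<\beta<2$ and $u=\min\{|x|,1\}^\beta$. For either pair $(m,s)$ in \eqref{P} and for $|x|,|z|<1/2$,
\[
|J_m(u(x+z)-u(x))-J_m(u(x)-u(x-z))|\le C|z|^m(|x|+|z|)^{\beta(m-1)-m}\le C|z|^{\min\{m,\beta(m-1)\}}.
\]
The last exponent exceeds $sm$, so both principal values converge uniformly in $B_{1/2}$. Hence $u$ solves \eqref{P} in $B_{1/2}$ with bounded $f$, and it is no better than $C^{1,\beta-1}$. Here $\beta$ is arbitrarily close to $\Theta$.\QED

\section{The Liouville theorem for large exponents}\label{sec4}
In this section there is a single pair $(p,s)$, as in Theorem \ref{liou}. We set
\[
n=p-1,\qquad\ka=p(1-s)\in[p^{-1/10},1),\qquad\ga=1-\ka,\qquad\sg=2-\ka,\qquad\La=\log^2p .
\]
The constants $c$, $C$, $C_i$ \emph{depend only on $N$}, and $p\ge p_0(N)$ is as large as needed. In particular, every $\La^C$ is smaller than any fixed positive power of $p$, and $e^{-c\La}\le p^{-C}$. If $N=1$, the unit sphere carries the counting measure. We write
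\[
D(x,y)=\frac{u(y)-u(x)}{|y-x|},\qquad K(x,y)=\frac{|D(x,y)|^{p-2}}{|x-y|^{N+\sg}} .
\]
An entire solution $u\in C^1(\R^N)$ is called \emph{normalized} if
\[
u(0)=0,\qquad|\na u(x)|^n\le2\max\{1,|x|\}^\ga .
\]
Throughout the section $u$ is normalized. Then
\begin{equation}\label{bounds}
|\na u|\le1+\frac1p\ \text{ in }B_1,\qquad|\na u|\le1+\frac\La p\ \text{ in }B_{p^C},\qquad K(x,y)\le\frac{2\max\{1,|x|,|y|\}^\ga}{|x-y|^{N+\sg}} .
\end{equation}
On $\R^N\setminus\{0\}$ we consider the measures
\[
d\mu_\pm=u_\pm^n\,k\,dy=D(0,y)_\pm^n\,|y|^{-N-\ga}dy,\qquad\mu=\mu_+-\mu_-,\qquad|\mu|=\mu_++\mu_- .
\]
By \eqref{eqT}, $T(R')-T(R)=\mu(B_{R'}\setminus B_R)$. For $R\ge1$, the function
\begin{equation}\label{scale}
u_R=R^{-sp'}u(R\,\cdot)
\end{equation}
is again normalized. Its measures are $A\mapsto\mu_\pm(RA)$, and its value of $T(1)$ is $T(R)$. Testing \eqref{eqball} for $u_R$ with a fixed bump function therefore shows that
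\begin{equation}\label{Tbdd}
\sup_{R\ge1}|T(R)|<\infty .
\end{equation}
Replacing $u$ by $-u$ exchanges $\mu_+$ and $\mu_-$ and changes the sign of $T$.

Let $\phi$ be Lipschitz, and suppose that $\zeta=(u-\phi)_+\chi_{B_R}$ has compact support in $B_R$. On $B_R\times B_R$, the product $J(\de u)\de\zeta$ can be negative only if $\de u$ lies between $0$ and $\de\phi$. In that case it is at least $-|\de u|^n(|\de\phi|-|\de u|)\ge-|\de\phi|^p/p$. So \eqref{eqball} gives
\begin{equation}\label{energy}
\frac12\iint_{B_R\times B_R}(J(\de u)\de\zeta)_+\,k+\int\zeta\,\Psi_R\le\frac1p\int_{\{\zeta>0\}}\int_{B_R}|\de\phi|^p\,k(x-y)\,dydx .
\end{equation}

\subsection{The differentiated equation}
\begin{Lemma}\label{diff}
The function $K|\de\na u|^2$ is locally integrable in $\R^{2N}$. Let $w=\pa_eu$ and $\vp=\Gamma(x,\na u(x))$, where $\Gamma$ is locally Lipschitz and vanishes for $x$ outside a compact set. Then
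\begin{equation}\label{lin}
\iint K\,\de w\,\de\vp\,dxdy=0 .
\end{equation}
\end{Lemma}
\begin{proof}
Let $w_h=(u(\cdot+he)-u)/h$ and $K_h=k\int_0^1|\de u+th\,\de w_h|^{p-2}dt$. Let $\vp$ be Lipschitz with compact support. We test \eqref{eqball} with $\vp(\cdot-he)-\vp$, which has mean zero, and let $R\to\infty$. This gives $\iint K_h\de w_h\de\vp=0$; the integrand is $O(|y|^{-N-1})$ for bounded $x$ and large $y$. With $\vp=\eta^2w_h$ for a cut-off $\eta$, we get
\[
\iint K_h|\de(\eta w_h)|^2=\iint K_hw_h(x)w_h(y)|\de\eta|^2,
\]
and this is bounded as $h\to0$. Thus $K_h^{1/2}\de w_h\to K^{1/2}\de w$ pointwise and weakly in $L^2_\loc$, while $K_h^{1/2}\de\vp$ converges strongly. This proves the first assertion, and \eqref{lin} for Lipschitz $\vp$.

Next, let $\vp$ be continuous with compact support in $\{\na u\ne0\}$, and let $K|\de\vp|^2$ be locally integrable. Near each point of the support, $|z|^{N+\sg}K(x,x+z)$ has a positive lower bound for small $z$ in an open cone. A partition of unity and Plancherel's theorem give $\vp\in H^{\sg/2}(\R^N)$. By mollification and \eqref{bounds}, \eqref{lin} holds for this $\vp$.

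Finally, let $\Pi_\vep(\xi)=(|\xi|-\vep)_+\hat\xi$. The function $\vp_\vep=\Gamma(x,\Pi_\vep(\na u))$ is the sum of $\Gamma(x,0)$ and a function of the kind just considered. Moreover, $|\de\vp_\vep|$ is locally bounded by a fixed multiple of $|\de\na u|+|x-y|$. We let $\vep\to0$ by dominated convergence.
\end{proof}

The next lemma is a De Giorgi iteration that needs no lower bound for $K$ near the diagonal. The gain comes from the fact that the cut-off error only involves pairs of points that both lie in the level set.
\begin{Lemma}\label{DG}
Let $w=\pa_eu$ with $|e|=1$, and let $r,h\in(0,1]$, $|t|\le1$ and $\lambda>0$. Suppose that
\[
\int_{\R^N}K(x,y)(t-w(y))_+dy-\int_{|y|>3r}K(x,y)(w(y)-t)_+dy\ge\lambda\quad\text{for }x\in B_{2r}\cap\{w>t\}.
\]
There is $c_0=c_0(N)>0$ such that, if $|B_{3r}\cap\{w>t\}|^{\ka/N}\le c_0\ka^7\lambda h\,r^{N+2}$, then $w\le t+h$ in $\overline{B_r}$.
\end{Lemma}
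\begin{proof}
Let $r_j=r(1+\frac2{j+1})$, $t_j=t+\frac{hj}{j+1}$, $A_j=B_{r_j}\cap\{w>t_j\}$ and $\vep=|A_0|$. We prove by induction that $|A_j|\le2^{1-j}\vep$, which is clear for $j=0,1$. Suppose that it holds up to $j\ge1$.

Let $g=(w-t_j)_+$. Let $\eta$ be a cut-off equal to $1$ in $B_{r_{j+1}}$, supported in $B_{(r_j+r_{j+1})/2}$, with $|\na\eta|\le Cj^2/r$. Testing \eqref{lin} with $\eta^2g$ and dropping the term $\iint K|\de(\eta g)|^2$, we get
\[
2\int\eta^2g(x)\Big[\int K(t_j-w(y))_+dy-\int_{|y|>r_j}Kg(y)\,dy\Big]dx\le\iint_{A_j\times A_j}Kg(x)g(y)|\de\eta|^2 .
\]
We have $g\le3$ in $B_3$. In the shell $B_{r_i}\setminus B_{r_{i+1}}$ with $i<j$, the function $g$ vanishes outside $A_i$, and the distance from this shell to the support of $\eta$ is at least $cr(i+1)^{-2}$. Hence, on that support,
\[
\int_{r_j<|y|<3r}Kg\,dy\le Cr^{-N-2}\sum_{i<j}(i+1)^{2N+4}|A_i|\le C\vep r^{-N-2}\le\lambda/2,
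\]
because $\vep\le C\vep^{\ka/N}$. So the bracket is at least $\lambda/2$ wherever $\eta^2g>0$. Since $\int_{A_j}|x-y|^{\ka-N}dy\le C\ka^{-1}|A_j|^{\ka/N}$, we obtain
\[
|A_{j+1}|\le\frac{Cj^6}{\ka\lambda hr^2}\,|A_j|^{1+\ka/N}.
\]
As $j^62^{-j\ka/N}\le C\ka^{-6}$, this is at most $|A_j|/2$ if $c_0$ is small. Letting $j\to\infty$ proves the lemma.
\end{proof}

\subsection{A scale with mass of both signs}
We first show that a large gradient is visible in the measure $|\mu|$, up to a power of $p$.
\begin{Lemma}\label{mass}
If $\max_{\overline{B_1}}|\na u|=1$, then $\M=\sup_{R\ge1}|\mu|(B_{2R}\setminus B_R)$ satisfies $p^{-C_0}\le\M\le C$.
\end{Lemma}
\begin{proof}
The upper bound follows from the normalization.

\textit{Step I.} Let $\rho_1=p^{-N-3}$. We claim that there are $x_1,y_1\in B_3$ with $|x_1-y_1|=\rho_1$ and $D(x_1,y_1)\ge1-3/p$. Suppose not. Choose a unit vector $e$ such that $w=\pa_eu$ takes the value $1$ in $\overline{B_1}$, and let $t=1-1/p$.

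Let $x\in B_2$ with $w(x)>t$, and let $\om$ be a unit vector with $|\om-e|\le1/(4p)$. Then $|\pa_\om u-w|\le1/(2p)$ in $B_3$. So there is a first $\rho'\in(0,\rho_1]$ with $D(x,x+\rho'\om)=1-3/p$. On $(0,\rho')$ we have $D(x,x+\rho\om)^{p-2}\ge c$, and
\[
\int_0^{\rho'}(t-w(x+\rho\om))_+\,d\rho\ge\rho'/p .
\]
Integration over $\om$ gives $\int K(t-w)_+dy\ge cp^{-N}\rho_1^{-\sg}\ge cp^3$. On the other hand, $\int_{|y|>3}K(w-t)_+dy\le C$ by the normalization. Lemma \ref{DG}, with $r=1$ and $h=1/(2p)$, gives $w<1$ in $\overline{B_1}$. This is a contradiction.

\textit{Step II.} Let $R=p^{C_2}$ and $\ell=1-C_3p^{-1}\log p$, where $C_2\ge2$ and $C_3\ge1$ are chosen below. If $|u(y_0)|\ge\ell|y_0|$ for some $y_0$ with $2\le|y_0|\le R$, then $|D(0,\cdot)|\ge\ell-C/p$ in $B_{|y_0|/p}(y_0)$. This ball has $|\mu|$-measure at least $p^{-C}$, and we are done.

Suppose there is no such $y_0$. Replacing $u$ by $-u$ and exchanging $x_1,y_1$ if necessary, we may assume $T(R)\ge0$. Take $\phi=u(x_1)+(\ell+1/p)|\cdot-x_1|$ in \eqref{energy}. Then $\zeta$ is supported in $B_{Cp}$ and $\zeta\le Cp$. Differentiation under the integral gives $|\na\Psi_R|\le Cp/R$ in $B_{R/2}$, so $\int\zeta\Psi_R\ge-Cp^{N+3}/R$. The right hand side of \eqref{energy} is at most $Cp^{N+1-C_3}R$.

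On $B_{\rho_1/p}(y_1)\times B_{\rho_1/p}(x_1)$ we have $\de u\ge(1-C/p)|x-y|$ and $\de\zeta\ge\rho_1/p$. So the first term in \eqref{energy} is at least $p^{-C_4}$, with $C_4$ independent of $C_2$ and $C_3$. The choice $C_2=C_4+N+4$, $C_3=2C_4+2N+6$ gives a contradiction.
\end{proof}

From now on we fix a number $\M\ge p^{-C_0}$ and assume that
\begin{equation}\label{M}
|\mu|(B_{2R}\setminus B_R)\le\M\quad\text{for all }R\ge1 .
\end{equation}
This condition is preserved by \eqref{scale}. The next lemma says that a positive source $T$ must be balanced by positive mass at a nearby scale. It is essential that only $\ka$ and a power of $\La$ are lost.

\begin{Lemma}\label{balance}
There is $C_1\ge1$ such that the following holds with $\tau=\ka\La^{-C_1}\M$. If $\mu_+(B_1\setminus B_{\La^{-4}})\le\tau$, then $T(1)\le\M/10$.
\end{Lemma}
\begin{proof}
Suppose that $T(1)>\M/10$. Let $r\in\{\La^{-4},1\}$.

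\textit{Step I: The exterior term is almost monotone along steep chords.} We claim that
\begin{equation}\label{mono}
\Psi_r(x)\ge\M/20\quad\text{if }|x|\le r\La^{-2}\text{ and }u(x)\ge a:=|x|-\frac{2r}{\La p}.
\end{equation}
Since $J$ is increasing, we may replace $u(x)$ by $a$ in the definition of $\Psi_r$. Let $|y|>r$ and $D_0=|u(y)|/|y|$. By the mean value theorem, the points with $D_0<1/4$ contribute at most $2^{-n}$ in absolute value. If $D_0\ge1/4$, the normalization gives
\[
|x|-\frac a{D_0}\le|x|\log D_0+\frac{8r}{\La p}\le\frac{Cr\log(2+|y|)}{\La p}.
\]
We use $|y|-|x|\le|x-y|\le|y|+|x|$ and the identity
\[
\frac{|u(y)|\mp a}{|y|\mp|x|}=D_0\Big(1\pm\frac{|x|-a/D_0}{|y|\mp|x|}\Big),
\]
with the upper signs if $u(y)>0$ and the lower signs otherwise. This yields
\[
J(a-u(y))k(x-y)+J(u(y))k(y)\ge-\vep(y)|u(y)|^nk(y),\qquad\vep(y)=\frac{Cr\log(2+|y|)}{\La|y|}\le1 .
\]
By \eqref{eqT} and \eqref{M}, $\Psi_r(x)\ge T(1)-2\mu_+(B_1\setminus B_r)-C\M/\La-2^{-n}$. This proves \eqref{mono}.

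Now put
\[
\ell(r)=\max_{r\La^{-2}\le|y|\le r}\frac{u(y)}{|y|},\qquad\ell'=\max\Big\{\ell(r),1-\frac\La p\Big\}+\frac1p,\qquad t_0=\frac r{\La^2p}.
\]
For $b\ge0$ let $\phi=\max\{\ell'|x|,b\}$, and let $A_t=B_r\cap\{u>\phi-t\}$ for $0<t\le t_0$. Then $A_t\subset B_{r\La^{-2}}$, and the points of $A_t$ satisfy the conditions in \eqref{mono}. Hence \eqref{energy} gives
\begin{equation}\label{en2}
\frac\M{20}\int_{A_t}(u-\phi+t)\,dx\le\frac1p\int_{A_t}\int_{B_r}|\de\phi|^p\,k(x-y)\,dydx .
\end{equation}

\textit{Step II: $\ell(r)\ge1-\La/p$ for both values of $r$.} Otherwise take $b=0$ and $t=t_0$. The right hand side of \eqref{en2} is then at most $Ce^{-\La}$. The left hand side is at least $p^{-C}$, since $u-\phi+t_0\ge t_0/2$ in $B_{t_0/8}$. This is impossible.

\textit{Step III: An upper bound for $\M$.} By Step II with $r=\La^{-4}$, there is $y_0$ with $\La^{-6}\le|y_0|\le\La^{-4}$ and $u(y_0)\ge(1-\La/p)|y_0|$. From now on let $r=1$, $\ell=\ell(1)$ and $b=\La^{-6}/2$, so that $\ell'=\ell+1/p\le1+2/p$. Then $u(y_0)-\phi(y_0)\ge-t_0/4$, so $|A_{t_0/2}|\ge p^{-C}$. Divide $[t_0/2,t_0]$ into $\lceil\La\rceil$ equal intervals. Since $2^\La>p^C$, one of them, $[t',t]$, has $|A_t|\le2|A_{t'}|$. For this $t$, the left hand side of \eqref{en2} is at least $c\M\La^{-3}p^{-1}|A_t|$.

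Every $x\in A_t$ has $|x|\ge b/4$. For a unit vector $\om$ and $\rho>0$,
\[
\frac{\big||x+\rho\om|-|x|\big|}\rho\le1-\frac{|x|}{|x|+\rho}\,(1-|\om\cdot\hat x|).
\]
In polar coordinates, the inner integral in \eqref{en2} is therefore at most $\ka^{-1}\La^Cp^{-(N-1)/2}\ell^n$. We conclude that
\begin{equation}\label{up}
\ka\M\le\La^Cp^{-(N-1)/2}\ell^n .
\end{equation}

\textit{Step IV: A lower bound for $\mu_+$.} Let $y_1$ attain the maximum $\ell$, and let $\rho=|y_1|$. Consider the points $y=(1-\vartheta)y_1+y'$, where $\La^{-1}\le\vartheta\le2\La^{-1}$, $y'\perp y_1$ and $|y'|\le\rho/(\La\sqrt p)$. They satisfy $|y-y_1|\le(1+1/p)\vartheta\rho$ and $|y|\le(1+1/p)(1-\vartheta)\rho$. By \eqref{bounds} and Step II, $u(y)\ge(\ell-C/p)|y|$. These points lie in $B_1\setminus B_{\La^{-4}}$ and fill a set of measure at least $c\rho^N\La^{-N}p^{-(N-1)/2}$. Thus
\[
\tau\ge\mu_+(B_1\setminus B_{\La^{-4}})\ge c\La^{-N}p^{-(N-1)/2}\ell^n .
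\]
The constants here and in \eqref{up} do not depend on $C_1$. For large $C_1$ we have a contradiction.
\end{proof}

The critical growth rate enters through \eqref{Tbdd} in the following lemma. Let $W(R)=B_R\setminus B_{R\La^{-5}}$.
\begin{Lemma}\label{two}
Suppose that $\M=\sup_{R\ge1}|\mu|(B_{2R}\setminus B_R)$. Then there is $R\ge1$ with $\mu_+(W(R))\ge\tau/2$ and $\mu_-(W(R))\ge\tau/2$.
\end{Lemma}
\begin{proof}
Suppose not. After changing the sign of $u$ if necessary, there is $R_1\ge1$ with $\mu_+(B_{2R_1}\setminus B_{R_1})\ge2\M/5$. Let $R_2\in(2R_1,\infty]$ be the first radius beyond $2R_1$ at which the continuous function $\mu_+(W(\cdot))$ equals $\tau$. For finite $R\in[2R_1,R_2]$ we have $\mu_+(W(R))\ge\tau$, and hence $\mu_-(W(R))<\tau/2$. In particular, Lemma \ref{balance} applies to $-u_{R_1}$ and gives $T(R_1)\ge-\M/10$.

For such $R$, cut $B_R\setminus B_{2R_1}$, starting from the outside, into $j(R)$ annuli $W(R\La^{-5i})$ and a remainder contained in the next one. Each full annulus has $\mu$-measure at least $\tau/2$, and the remainder has $\mu$-measure at least $-\tau/2$. Thus
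\[
T(R)\ge-\frac\M{10}+\frac{2\M}5-\tau+\frac{j(R)\tau}2>\frac\M{10}.
\]
If $R_2<\infty$, this contradicts Lemma \ref{balance} for $u_{R_2}$. If $R_2=\infty$, then $T(R)\to\infty$, which contradicts \eqref{Tbdd}.
\end{proof}

\subsection{The gradient at the origin}
\begin{Proposition}\label{origin}
If $u$ satisfies \eqref{M} and $\mu_\pm(W(1))\ge\tau/2$, then $|\na u(0)|\ge1/2$.
\end{Proposition}
We assume these hypotheses until the proposition is proved. Note that $\tau\ge p^{-1/9}\M\ge p^{-C}$. Hence the sets
\[
S_\pm=\{y\in W(1):\pm u(y)\ge(1-\La/p)|y|\}
\]
satisfy $\mu_\pm(S_\pm)\ge\tau/4$. If $y_\pm\in S_\pm$, then \eqref{bounds} gives $|y_+|+|y_-|-|y_+-y_-|\le C\La/p$, and so $|\hat y_++\hat y_-|\le\La^Cp^{-1/2}$. Therefore there is a unit vector $e$ with $|\hat y\mp e|\le\La^Cp^{-1/2}$ on $S_\pm$, and
\begin{equation}\label{dist}
|y-x|\le|y|\mp e\cdot x+\La^C(p^{-1/2}|x|+|x|^2)\qquad(y\in S_\pm,\ x\in B_1).
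\end{equation}
Combining this with $\pm u(x)\ge\pm u(y)-(1+1/p)|y-x|$, we find that $u$ is flat:
\begin{equation}\label{flat}
|u(x)-e\cdot x|\le\La^C(p^{-1}+|x|^2)\quad\text{in }B_1 .
\end{equation}
We fix three lengths and a set,
\[
\rho_0=p^{-7/8},\qquad r=p^{-3/4},\qquad Y=p^{1/2},\qquad G=\{\pa_eu\ge9/10\}.
\]
Given $x\in B_{5r}$ and a unit vector $\om$, we write $D(\rho)=D(x,x+\rho\om)$. We call $\rho\in(0,Y]$ \emph{steep} if $|D(\rho)|\ge1-\La/p$. If $\rho_*$ is steep, then \eqref{bounds} gives $|D(\rho)|\ge|D(\rho_*)|-4/p$ on the interval $I(\rho_*)=[(1-\La^{-1})\rho_*,\rho_*]$. Hence
\begin{equation}\label{near}
|D(\rho)|^{p-2}\ge c\,|D(\rho_*)|^{p-2}\quad\text{for }\rho\in I(\rho_*).
\end{equation}

The first lemma says that almost all interactions longer than $\rho_0$ end in $G$.
\begin{Lemma}\label{long}
For $x\in B_{5r}$, let
\[
\cK(x)=\int_{G\cap\{\rho_0/2<|x-y|<Y\}}K(x,y)\,dy,\qquad F(x)=\{y\notin G:|x-y|\ge\rho_0\}\cup\{y:|x-y|\ge Y\}.
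\]
Then $\cK(x)\ge c\tau$ and $\int_{F(x)}K(x,y)(1+|y|)^{1/4}dy\le p^{-1/4}\cK(x)$.
\end{Lemma}
\begin{proof}
Fix $\om$. Let $\rho\in[\rho_0,Y]$ be steep, and let $\om'=\pm\om$ according to the sign of $D(\rho)$. By \eqref{bounds}, the function $1+\La/p-\pa_{\om'}u$ is nonnegative on the segment $[x,x+\rho\om]$, and its integral there is at most $2\La\rho/p$. So the mean of $\pa_{\om'}u$ over the initial part of length $\min\{\rho,p^{-1/4}\}$ is at least $1-2\La p^{-1/4}$. By \eqref{flat}, this mean differs from $\om'\cdot e$ by at most $\La^Cp^{-1/8}$. Hence $|\om'-e|\le1/100$, and $\pa_{\om'}u\le0.92$ at the points of the segment outside $G$. These points thus have total length at most $C\La\rho/p$.

Split $[\rho_0,Y]$ into dyadic intervals. Consider one that contains a steep point, and let $\rho_*$ maximize $|D|$ on it. Its steep points with $x+\rho\om\notin G$ have measure at most $C\La\rho_*/p$. On the other hand, at least half of $I(\rho_*)$ corresponds to points of $G$. We use \eqref{near}, sum over the intervals, and integrate in $\om$. This gives
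\begin{equation}\label{bad}
\int_{\{\rho_0\le|x-y|<Y\}\setminus G}K\,dy\le\frac{C\La^2}p\,\cK(x)+e^{-\La/2},
\end{equation}
where the last term accounts for the points that are not steep.

Choose the sign so that $\pm(u(x)-e\cdot x)\le0$. For $y\in S_\pm$ we have $\pm(u(y)-u(x))\ge|u(y)|\mp e\cdot x$. Since $\big||D(0,y)|-1\big|\le\La/p$, \eqref{dist} gives $|D(x,y)|\ge|D(0,y)|-\La^Cp^{-5/4}$. Therefore $\int_{S_\pm}K\,dy\ge c\,\mu_\pm(S_\pm)$, and \eqref{bad} yields $\cK(x)\ge c\tau$.

Finally, if $|x-y|\ge Y$, then $|D(x,y)-D(0,y)|\le(1+|D(0,y)|)/p$. Thus $K(x,y)\le C(|D(0,y)|^n+3^{-n})|y|^{-N-\ga-1}$, and \eqref{M} gives
\[
\int_{|x-y|\ge Y}K(1+|y|)^{1/4}dy\le C\M p^{-3/8}\le Cp^{1/9-3/8}\cK(x).
\]
Since $3/8-1/9>1/4$, this and \eqref{bad} prove the lemma.
\end{proof}

For the short interactions we use the convex $C^{1,1}_\loc$ function
\[
\Phi(\xi)=a(\xi)_+^2+\La^3(1-e\cdot\xi),\qquad a(\xi)=p(|\xi|-1)+3\La .
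\]
Let $H(\xi,\xi')=\Phi(\xi')-\Phi(\xi)-\na\Phi(\xi)\cdot(\xi'-\xi)$, which is nonnegative and convex in $\xi'$. With $a=a(\xi)$ and $a'=a(\xi')$, a computation gives
\[
H(\xi,\xi')=(a'_+-a_+)^2+2a_+a'_-+p\,a_+|\xi'|\,|\hat\xi-\hat\xi'|^2 .
\]
Let $|\xi|,|\xi'|\le1+\La/p$ and $|\om'|=1$. We claim that
\begin{equation}\label{breg}
\max\{\om'\cdot\xi,\om'\cdot\xi'\}\ge1-\frac{2\La}p\ \text{ and }\ |\om'\cdot(\xi-\xi')|\ge\frac1p\quad\Longrightarrow\quad H(\xi,\xi')\ge c .
\end{equation}
Indeed, suppose that $H\le1$. One of $a,a'$ is at least $\La$, so both are at least $\La-1$. Then $p\,\big||\xi|-|\xi'|\big|\le\sqrt H$ and $|\hat\xi-\hat\xi'|\le C\sqrt{H/(p\La)}$. One of $\hat\xi,\hat\xi'$, and hence both, lie within $C\sqrt{\La/p}$ of $\om'$. The identity $\om'\cdot\xi=|\xi|(1-\frac12|\hat\xi-\om'|^2)$ now gives $p\,|\om'\cdot(\xi-\xi')|\le C\sqrt H$, which proves \eqref{breg}.

\begin{Lemma}\label{short}
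Let $\cH(x)=\int_{|x-y|<\rho_0}K(x,y)H(\na u(x),\na u(y))\,dy$. If $x\in B_{5r}$ and $\pa_eu(x)\le4/5$, then
\[
\int_{|x-y|<\rho_0}K(x,y)|x-y|^2dy\le C\La\ka^{-1}\rho_0^2\,\cH(x)+e^{-\La/2}.
\]
\end{Lemma}
\begin{proof}
Fix $\om$, extend $D$ continuously to $\rho=0$, and let $D_*=|D(\rho_*)|$ be the maximum of $|D|$ on $[0,\rho_0]$. The ray contributes at most $\ka^{-1}\rho_0^{2-\sg}D_*^{p-2}$ to the left hand side. So it suffices to show that, when $D_*\ge1-\La/p$,
\begin{equation}\label{ray}
\int_0^{\rho_0}|D(\rho)|^{p-2}H(\xi,\na u(x+\rho\om))\,\rho^{-1-\sg}d\rho\ge c\La^{-1}\rho_0^{-\sg}D_*^{p-2},\qquad\xi=\na u(x).
\end{equation}
Let $\om'=\pm\om$ according to the sign of $D(\rho_*)$. Then $\bar D(\rho)=\pm D(\rho)$ is the mean of $\pa_{\om'}u$ over $[x,x+\rho\om]$. We choose an interval $I$, and denote by $\xi'$ the mean of $\na u(x+\rho\om)$ over $I$.

\textit{Case (i): $\om'\cdot\xi\le D_*-1/p$.} Then $\rho_*>0$, and we take $I=I(\rho_*)$. Since $\bar D$ is maximal at $\rho_*$, we have $\om'\cdot\xi'\ge D_*$.

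\textit{Case (ii): $\om'\cdot\xi>D_*-1/p$.} Then $|\om'-\xi|\le C\sqrt{\La/p}$, so \eqref{flat} gives $\bar D(\rho_0)\le\om'\cdot e+\La^Cp^{-1/8}\le9/10$. Let $\rho'$ be the first point at which $\bar D=\om'\cdot\xi-1/p$, and take $I=[0,\rho']$. Then $\om'\cdot\xi'=\om'\cdot\xi-1/p$.

In both cases $|D|^{p-2}\ge cD_*^{p-2}$ on $I$, and $|I|\ge\La^{-1}\max I$. Moreover, $H(\xi,\xi')\ge c$ by \eqref{breg}. Jensen's inequality on $I$ gives \eqref{ray}.
\end{proof}

\textbf{Proof of Proposition \ref{origin}}: Write $V=\Phi(\na u)$. Let $\psi\ge0$ vanish in $B_{3r}$ and equal $3\La^3$ outside $B_{4r}$, with $|\na\psi|\le C\La^3/r$. For $t\in[\La^3/4,\La^3/3]$, put
\[
\zeta=(V-\psi-t)_+\chi_{B_{5r}},\qquad A_t=\{\zeta>0\}.
\]
In $B_{2Y}$ we have $a(\na u)\le4\La$. Hence $A_t\subset B_{4r}$, $\pa_eu\le4/5$ on $A_t$, and
\begin{equation}\label{gap}
V(x)-V(y)\ge\La^3/10\quad\text{for }x\in A_t,\ y\in G\cap B_{2Y}.
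\end{equation}
We test \eqref{lin} for $\pa_iu$ with $\zeta\,\pa_i\Phi(\na u)$ and sum over $i$. This gives $\iint K\,[Z(x,y)+Z(y,x)]=0$, where
\[
Z(x,y)=\zeta(x)\,\na\Phi(\na u(x))\cdot(\na u(x)-\na u(y))=\zeta(x)\big[\de V+H(\na u(x),\na u(y))\big].
\]
We estimate the integrand in three regions.
\begin{itemize}
\item If $|x-y|<\rho_0$, then $Z(x,y)+Z(y,x)$ is the sum of the two terms containing $H$ and of $\de\zeta\,\de V$. The latter vanishes unless $x$ or $y$ is in $A_t$, and it is always at least $-|\de\psi|^2$. By \eqref{gap}, it is at least $\La^3\zeta(x)/10$ if $x\in A_t$ and $y\in G$.
\item If $\rho_0\le|x-y|<Y$ and $y\in G$, then $Z(x,y)\ge\La^3\zeta(x)/10$ by \eqref{gap}.
\item If $y\in F(x)$, then $Z(x,y)\ge-C\La^3(1+|y|)^{1/4}\zeta(x)$. This follows from $\na\Phi(\xi)=2p\,a(\xi)_+\hat\xi-\La^3e$, from $p\,\hat\xi\cdot(\xi-\xi')\ge a(\xi)-a(\xi')$, and from the bound $a(\na u(y))\le3\La+C(1+|y|)^{1/4}$ given by the normalization.
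\end{itemize}
By Lemma \ref{long}, the contribution of $F(x)$ is absorbed by that of $G$. With $d\nu=(\cH+\cK)\,dx$, we obtain
\begin{equation}\label{level}
\int\zeta\,d\nu\le\frac{C\La^6}{r^2}\int_{A_t}\int_{|x-y|<\rho_0}K|x-y|^2dydx\le\La^8\ka^{-1}p^{-1/4}\,\nu(A_t).
\end{equation}
The second inequality uses Lemma \ref{short}, $(\rho_0/r)^2=p^{-1/4}$ and $\cK\ge p^{-C}$.

The middle term of \eqref{level} is at most $p^C$ by \eqref{bounds}, so $\nu(A_{\La^3/4+\ka})\le p^C$. Since $\ka^{-2}\le p^{1/5}$, \eqref{level} also gives $\nu(A_{t+\ka})\le\nu(A_t)/2$. We iterate this at least $\La^3/(13\ka)$ times and use $\cK\ge p^{-C}$ once more. The result is
\[
|B_{3r}\cap\{\pa_eu<2/3\}|\le|A_{\La^3/3}|\le e^{-\La/\ka}.
\]
Now apply Lemma \ref{DG} to $w=-\pa_eu$, with $t=-2/3$ and $h=1/6$. We have $t-w\ge1/5$ on $G$. For $x\in B_{2r}$, the points $y\notin B_{3r}$ with $w(y)>t$ belong to $F(x)$. So, by Lemma \ref{long}, the first hypothesis of Lemma \ref{DG} holds with $\lambda=c\tau\ge p^{-C}$. The second one holds because $e^{-\La/N}\le p^{-C}$. We conclude that $\pa_eu\ge1/2$ in $B_r$.\QED

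\textbf{Proof of Theorem \ref{liou}}: Let $u$ be as in the theorem, and let $L(R)=\max_{\overline{B_R}}|\na u|$. Suppose that $L$ is unbounded. Choose $R_0\ge1$ with $L(R_0)>4|\na u(0)|$. Since $L(R)^nR^{-\ga}$ is bounded on $[R_0,\infty)$, there is $R_1\ge R_0$ at which it is at least half of its supremum there. Replace $u$ by
\[
\frac{u(R_1\,\cdot)-u(0)}{R_1L(R_1)} .
\]
This function is normalized, $\max_{\overline{B_1}}|\na u|=1$, and $|\na u(0)|<1/4$. By Lemmas \ref{mass} and \ref{two}, there is $R\ge1$ such that $u_R$ satisfies the hypotheses of Proposition \ref{origin}. Then $1/2\le|\na u_R(0)|\le|\na u(0)|<1/4$, which is absurd.

Hence $u$ is globally Lipschitz, and $E(u;x,\rho)$ is bounded. By Lemma \ref{small} with $\al'=0$, $u$ is affine.\QED

\end{document}
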